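\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\dist}{\operatorname{dist}}

\title{Generators of maximal ideals and a measure of non-compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Ferreira and Tomassini from 1978 says that a commutative, unital,
complex Banach algebra has finite dimension as soon as the maximal ideals in its
{\v S}ilov boundary are finitely generated. In 2012, Dales and \.Zelazko
shortened the proof and allowed countably many generators; their argument rests
on Gleason's theorem on analytic structure and on the theorem that Noetherian
Banach algebras are finite dimensional. We prove the countable version directly
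from Baire's theorem, Riesz's lemma, and basic Gel'fand theory. Two further
applications of the method are included.

\smallskip
(2020) Subject classification: Primary 46J20; Secondary 46J10, 47H08
\end{abstract}

\section{Introduction}

\subsection{Notation}
Throughout, $A$ is a complex Banach algebra with an identity $e$. After an
equivalent renorming, we have $\|e\|=1$. The closed unit balls of $A$ and $\C$
are $B$ and $\overline{\D}$. A left ideal $I$ is \emph{countably generated} if
$I=\bigcup_n(As_1+\cdots+As_n)$ for some sequence $(s_n)$ in $I$; no closure is
taken here.

The characters on $A$ have norm $1$ and form a weak-$*$ compact Hausdorff space
$\Phi_A$. For $\varphi\in\Phi_A$, $E\subset\Phi_A$, and $a\in A$, put
\[
M_\varphi=\ker\varphi\,,\qquad |a|_E=\sup\{|\psi(a)|:\psi\in E\}\,,
\]
with $|a|_\emptyset=0$. Distinct characters are linearly independent. Hence, if
$E$ is finite and $\psi\in\Phi_A\setminus E$, then some $h\in A$ has $\psi(h)=1$
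and $|h|_E=0$.

For commutative $A$, we use two textbook facts; see \cite{D}. First,
$\Phi_A\neq\emptyset$, and the spectral radius formula
$|a|_{\Phi_A}=\lim_k\|a^k\|^{1/k}$ holds. Second, call a closed set
$E\subset\Phi_A$ a \emph{boundary} if $|a|_E=|a|_{\Phi_A}$ for all $a\in A$.
Then there is a smallest boundary. This non-empty set is the
\emph{{\v S}ilov boundary}, $\Gamma(A)$.

\subsection{The theorem of Ferreira and Tomassini}
The subject begins with the following result, due to Grauert and Remmert
\cite{GRe} for commutative algebras and to Sinclair and Tullo \cite{ST} in
general. Boudi \cite{Boudi} later extended it to countable sets of generators.

\begin{theorem}\label{noeth}
A Banach algebra whose closed left ideals are all finitely generated has finite
dimension.\qed
\end{theorem}

For a commutative algebra, far fewer ideals have to be tested. The next theorem
is due to Ferreira and Tomassini \cite{FT} for finite sets of generators, and to
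Dales and \.Zelazko \cite[Theorem 3.3]{DZ} in the form given here. The case where
all maximal ideals are finitely generated is also treated in \cite{CKO}.

\begin{theorem}\label{main}
If $A$ is a commutative, unital Banach algebra in which all the ideals
$M_\varphi$ with $\varphi\in\Gamma(A)$ are countably generated, then $A$ has
finite dimension.
\end{theorem}

The simplest earlier proof that we know is the one in \cite{DZ}, which has three
stages. A result of Boudi reduces the problem to finite sets of generators.
Gleason's theorem \cite{G} then identifies a neighbourhood of each point of
$\Gamma(A)$ with an analytic variety, and the maximum principle on varieties
shows that the point is isolated, whence $\Phi_A=\Gamma(A)$. Finally, an ideal
maximal among those that are not finitely generated is analysed by means of
Theorem \ref{noeth}.

Our proof of Theorem \ref{main} uses none of these results. It occupies \S2 and
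\S3.1. We complete $A$ in a seminorm $\chi$ which vanishes identically only when
$A$ is finite dimensional, and check that any point of the {\v S}ilov boundary of
the completion violates the hypothesis of the theorem.

The ingredients are classical. The seminorm is the Hausdorff measure of
non-compactness of a multiplication operator. For such measures, and for
inequalities like (\ref{ineq}) for semi-Fredholm operators, see Lebow and
Schechter \cite{LS}; for their connection with the essential spectrum, see also
Nussbaum \cite{N}. Baire's theorem is applied to countably generated ideals in
\cite[Corollary 1.6]{DZ}. Lemma \ref{riesz} is Riesz's argument \cite{R} on the
eigenvalues of a compact operator. Theorem \ref{key}(ii) is a variant of
\.Zelazko's theorem \cite{Z} that the ideals in the {\v S}ilov boundary consist
of joint topological divisors of zero. What appears to be new is the use of the
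{\v S}ilov boundary for $\chi$ to locate the required ideal.

In \S3.2 and \S3.3, which are not needed for Theorem \ref{main}, we recover the
local result of \cite{DZ} and answer a question raised there about uniform
algebras.

\section{The general case}

\subsection{The seminorm $\chi$}
Commutativity plays no part in this section. For $a\in A$, define
\[
\chi(a)=\inf\{r>0: Ba\subset F+rB \text{ for some finite set } F\subset A\}\,.
\]
If $Ba\subset F+rB$ and $Bb\subset G+sB$, then
\[
B(a+b)\subset (F+G)+(r+s)B\quad\text{and}\quad Bab\subset (Fb+rG)+rsB\,.
\]
Homogeneity being clear, $\chi$ is a submultiplicative seminorm, and
$\chi(a)\leq\|a\|$. Moreover, $\chi(e)=0$ exactly when $B$ is totally bounded,
that is, when $A$ is finite dimensional. Otherwise $\chi(e)=1$.

\begin{lemma}\label{baire}
Let $\varphi\in\Phi_A$ be such that $M_\varphi$ is countably generated as a left
ideal. Then there are $a_1,\dots,a_n\in M_\varphi$ with
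\begin{equation}\label{ineq}
\chi(x)\leq\chi(a_1x)+\cdots+\chi(a_nx)\quad(x\in A)\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $(s_n)$ generate $M_\varphi$. The Banach space $M_\varphi$ is the union of
the convex, symmetric sets $n(Bs_1+\cdots+Bs_n)$. By Baire's theorem, the closure
of one of them has an interior point, and so is a neighbourhood of $0$ in
$M_\varphi$. Taking $a_i=ts_i$ for a large $t>0$, we obtain
\begin{equation}\label{ball}
2B\cap M_\varphi\subset\overline{Ba_1+\cdots+Ba_n}\,.
\end{equation}
Each $b\in B$ satisfies $b-\varphi(b)e\in 2B\cap M_\varphi$, and therefore
\[
Bx\subset\overline{\D}x+\overline{Ba_1x+\cdots+Ba_nx}\quad(x\in A)\,.
\]
Take $\varepsilon>0$. The compact set $\overline{\D}x$ is covered by finitely
many closed balls of radius $\varepsilon$, and the second summand is covered by
finitely many closed balls of radius $\sum_i\chi(a_ix)+\varepsilon$. Thus
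$\chi(x)\leq\sum_i\chi(a_ix)+2\varepsilon$.
\end{proof}

\begin{lemma}\label{riesz}
Let $\psi\in\Phi_A$ be such that $|\psi(a)|>\chi(a)$ for some $a\in A$. Then
$\psi$ is an isolated point of $\Phi_A$.
\end{lemma}

\begin{proof}
On scaling $a$ and then passing to a power, we may suppose that $|\psi(a)|>1$ and
$\chi(a)<1/4$. It suffices to show that the neighbourhood
$\{\theta\in\Phi_A:|\theta(a)|>1\}$ of $\psi$ is finite.

Assume that it contains distinct points $\theta_1,\theta_2,\dots$. The closed
ideals $I_0=A$ and $I_k=M_{\theta_1}\cap\cdots\cap M_{\theta_k}$ decrease
strictly, and so Riesz's lemma gives $x_k\in B\cap I_{k-1}$ with
$\dist(x_k,I_k)\geq1/2$. For $m>k$, both $x_ka-\theta_k(a)x_k$ and $x_ma$ belong
to $I_k$, whence
\[
\|x_ka-x_ma\|\geq|\theta_k(a)|\dist(x_k,I_k)>1/2\,.
\]
This is impossible, since finitely many balls of radius $1/4$ cover $Ba$.
\end{proof}

\section{The commutative case}

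\subsection{The {\v S}ilov boundary}
Suppose that $A$ is commutative and infinite dimensional. The completion of
$A/\ker\chi$ in the norm $\chi$ is then a non-zero, commutative, unital Banach
algebra, which we call $A_\chi$. We use the same letter for an element of $A$ and
for its image in $A_\chi$. Composition with the map $A\to A_\chi$ identifies the
character space of $A_\chi$, homeomorphically, with the compact set
\[
K=\{\psi\in\Phi_A:|\psi(a)|\leq\chi(a)\ \,(a\in A)\}\,.
\]
By Lemma \ref{riesz}, every point of $\Phi_A\setminus K$ is isolated in $\Phi_A$.

Since $\Gamma(A_\chi)\neq\emptyset$, Theorem \ref{main} is an immediate
consequence of the following statement.

\begin{theorem}\label{key}
For an infinite-dimensional, commutative, unital Banach algebra $A$, each
$\varphi\in\Gamma(A_\chi)$ has the following properties:

\smallskip
{\rm (i)} $\varphi\in\Gamma(A)$;

\smallskip
{\rm (ii)} $M_\varphi$ is not a countably generated ideal of $A$.
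\end{theorem}

\begin{proof}
(i) It is enough to show that $K\cap\Gamma(A)$ is a boundary for $A_\chi$. Assume
that it is not. As the image of $A$ is dense in $A_\chi$, there are $a\in A$ and
$\psi\in K$ with $\psi(a)=1>|a|_{K\cap\Gamma(A)}$. The compact set
\[
E=\{\theta\in\Gamma(A):|\theta(a)|\geq1\}
\]
misses $K$, so it consists of isolated points, and hence is finite and open. Thus
$\Gamma(A)\setminus E$ is compact, and $t:=|a|_{\Gamma(A)\setminus E}<1$. Choose
$h\in A$ with $\psi(h)=1$ and $|h|_E=0$. Then
\[
1=|\psi(ha^k)|\leq|ha^k|_{\Gamma(A)}\leq\|h\|\,t^k\quad(k\in\N)\,,
\]
which is false for large $k$.

\smallskip
(ii) Assume that $M_\varphi$ is countably generated, and take $a_1,\dots,a_n$
from Lemma \ref{baire}. By continuity, (\ref{ineq}) holds for all $x\in A_\chi$.
Put $r=1/(2n)$ and
\[
U=\{\psi\in K:|\psi(a_i)|<r\ \,(i=1,\dots,n)\}\,.
\]
The closed set $K\setminus U$ omits $\varphi$, and so is not a boundary for
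$A_\chi$. Hence some $g\in A_\chi$ has $|g|_K=1>|g|_{K\setminus U}$. After
replacing $g$ by a high power, the elements $b_i=a_ig$ have modulus less than $r$
on $K\setminus U$ as well as on $U$, so that $|b_i|_K<r$. The spectral radius
formula in $A_\chi$ gives a constant $C$ with $\chi(b_i^k)\leq Cr^k$ for all $i$
and all $k\geq0$.

Take $N\in\N$. By commutativity, each product $b_{i_1}\cdots b_{i_N}$ has the
form $b_1^{k_1}\cdots b_n^{k_n}$, and so has norm at most $C^nr^N$. Applying
(\ref{ineq}) $N$ times, starting from $x=g^N$, we find that
\[
1=|g^N|_K\leq\chi(g^N)\leq\sum_{i_1,\dots,i_N=1}^n\chi(b_{i_1}\cdots b_{i_N})
\leq n^NC^nr^N=C^n2^{-N}\,,
\]
which is false for large $N$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{example}
{\rm Take $A=c$, the algebra of convergent sequences. Multiplication by a null
sequence is a compact operator, and so $\chi(a)=|\lim_k a_k|$ and $A_\chi=\C$.
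Here $\Gamma(A)=\N\cup\{\infty\}$, and Theorem \ref{key} selects the point
$\infty$, the only one whose maximal ideal is not singly generated.}\qed
\end{example}

\subsection{Isolated points}
The route taken above bypasses the local result \cite[Theorem 3.2]{DZ}. That
result can be recovered without any theory of analytic varieties. We use the
power-series expansion from Gleason's argument \cite{G}, derived below, and two
standard theorems. The first is that the ring of germs of holomorphic functions
at $0\in\C^n$ is Noetherian \cite[Chapter II]{GRo}. The second is a case of
{\v S}ilov's idempotent theorem \cite[Theorem 2.4.33]{D}: for each isolated point
$\psi$ of $\Phi_A$, there is $p_\psi\in A$ whose Gel'fand transform is $1$ at
$\psi$ and $0$ elsewhere.

\begin{theorem}\label{local}
In a commutative, unital Banach algebra $A$, every $\varphi\in\Gamma(A)$ with a
countably generated kernel is an isolated point of $\Phi_A$.
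\end{theorem}

\begin{proof}
Take $a_1,\dots,a_n\in M_\varphi$ as in (\ref{ball}), and put
$W=Ba_1+\cdots+Ba_n$. By successive approximation, each $y\in B\cap M_\varphi$ is
a sum $\sum_{k\geq1}2^{-k}w_k$ with $w_k\in W$, and so lies in $W$. Thus, after
the $a_i$ are doubled, every $x\in B$ can be written as
\[
x=\varphi(x)e+x_1a_1+\cdots+x_na_n\,,\quad\text{where } x_1,\dots,x_n\in B\,.
\]
Expand each $x_i$ in the same way, and continue, to obtain elements
$x_{i_1\dots i_k}\in B$. The series
\[
F_x(z)=\varphi(x)+\sum_{k=1}^\infty\ \sum_{i_1,\dots,i_k=1}^n
\varphi(x_{i_1\dots i_k})\,z_{i_1}\cdots z_{i_k}
\]
defines a holomorphic function on $\Omega=\{z\in\C^n:\sum_i|z_i|<1\}$. Write
$z(\psi)=(\psi(a_1),\dots,\psi(a_n))$ for $\psi\in\Phi_A$. The value of $\psi$ on
the remainder after $N$ steps has modulus at most $(\sum_i|\psi(a_i)|)^N$, and so
$\psi(x)=F_x(z(\psi))$ whenever $z(\psi)\in\Omega$.

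Assume that $\varphi$ is not isolated. Then $A$ is infinite dimensional and
$\varphi\in K$, while $\varphi\notin\Gamma(A_\chi)$ by Theorem \ref{key}(ii). The
set $\Gamma(A_\chi)\cup\overline{\Phi_A\setminus K}$ is a boundary for $A$, and
so $\varphi$ is an accumulation point of $\Phi_A\setminus K$. Hence there are
distinct isolated points $\psi_j$ with $z(\psi_j)\to0$. Split $\N$ into disjoint
infinite sets $J_1,J_2,\dots$, and put
\[
y_m=\sum_{j\in J_m}2^{-j}p_{\psi_j}/\|p_{\psi_j}\|\in B\quad(m\in\N)\,,
\]
so that $\psi_j(y_m)\neq0$ exactly when $j\in J_m$. For some $m$, the germ of
$F_{y_{m+1}}$ at $0$ lies in the ideal generated by the germs of
$F_{y_1},\dots,F_{y_m}$. But, for all large $j\in J_{m+1}$, these $m$ functions
vanish at $z(\psi_j)$ and $F_{y_{m+1}}$ does not. This is a contradiction.
\end{proof}

\subsection{Strong boundary points}
For a uniform algebra on a compact Hausdorff space $X$, the \emph{strong boundary
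points} are the points $x$ such that the point mass at $x$ is the only regular
probability measure on $X$ that represents evaluation at $x$. Such points always
exist, and they belong to the {\v S}ilov boundary. For these facts, and for the
equivalent definition by peak sets, see \cite[\S4.3]{D}.

In \cite[Theorem 3.6]{DZ}, the next theorem is proved under the extra hypothesis
that there are only countably many strong boundary points, and the general case
is left open.

\begin{theorem}
If $A$ is a uniform algebra on $\Phi_A$, and $M_\varphi$ is countably generated
for every strong boundary point $\varphi$, then $A$ has finite dimension.
\end{theorem}

\begin{proof}
Assume that $A$ is infinite dimensional, and let $\varphi$ be a strong boundary
point for the uniform closure of $A|_K$ in $C(K)$. This algebra has the same
boundaries in $K$ as $A_\chi$. Thus $\varphi\in\Gamma(A_\chi)$, and $M_\varphi$
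is not countably generated, by Theorem \ref{key}(ii).

Let $\mu$ be a regular probability measure on $\Phi_A$ that represents $\varphi$.
For $\psi\in\Phi_A\setminus K$, we have $\mu(\{\psi\})=\varphi(p_\psi)=0$.
Compact subsets of $\Phi_A\setminus K$ are finite, and so $\mu$ is concentrated
on $K$. By the choice of $\varphi$, the measure $\mu$ is the point mass at
$\varphi$. Hence $\varphi$ is a strong boundary point for $A$, contrary to the
hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boudi} N.\ Boudi, Banach algebras in which every left ideal is countably
generated, \emph{Irish Math.\ Soc.\ Bull.} 48 (2002), 17--24.

\bibitem{CKO} R.\ Choukri, A.\ El Kinani, and A.\ Oukhouya, Une note sur la
noeth\'erianit\'e, \emph{Mat.\ Vesnik} 60 (2008), 53--57.

\bibitem{D} H.\ G.\ Dales, \emph{Banach algebras and automatic continuity},
Clarendon Press, Oxford, 2000.

\bibitem{DZ} H.\ G.\ Dales and W.\ \.Zelazko, Generators of maximal left ideals
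in Banach algebras, \emph{Studia Math.} 212 (2012), 173--193. (References are to
the version arXiv:1209.3530.)

\bibitem{FT} A.\ V.\ Ferreira and G.\ Tomassini, Finiteness properties of
topological algebras, I, \emph{Ann.\ Scuola Norm.\ Sup.\ Pisa} (4) 5 (1978),
471--488.

\bibitem{G} A.\ M.\ Gleason, Finitely generated ideals in Banach algebras,
\emph{J.\ Math.\ Mech.} 13 (1964), 125--132.

\bibitem{GRe} H.\ Grauert and R.\ Remmert, \emph{Analytische Stellenalgebren},
Springer, Berlin, 1971.

\bibitem{GRo} R.\ C.\ Gunning and H.\ Rossi, \emph{Analytic functions of several
complex variables}, Prentice-Hall, Englewood Cliffs, 1965.

\bibitem{LS} A.\ Lebow and M.\ Schechter, Semigroups of operators and measures of
noncompactness, \emph{J.\ Funct.\ Anal.} 7 (1971), 1--26.

\bibitem{N} R.\ D.\ Nussbaum, The radius of the essential spectrum,
\emph{Duke Math.\ J.} 37 (1970), 473--478.

\bibitem{R} F.\ Riesz, \"Uber lineare Funktionalgleichungen, \emph{Acta Math.} 41
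(1918), 71--98.

\bibitem{ST} A.\ M.\ Sinclair and A.\ W.\ Tullo, Noetherian Banach algebras are
finite dimensional, \emph{Math.\ Ann.} 211 (1974), 151--153.

\bibitem{Z} W.\ \.Zelazko, On a certain class of non-removable ideals in Banach
algebras, \emph{Studia Math.} 44 (1972), 87--92.

\end{thebibliography}
\end{document}
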